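\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The homological criterion for log regularity]{A direct proof of the homological criterion\\ for log regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the characterization of log regularity due to Conde-Lago and Majadas, using a resolution on which the logarithmic cotangent complex is a direct sum.
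\end{abstract}

\maketitle

\section{Introduction}

One of the first results in the homology theory of commutative algebras of Andr\'e \cite{An67} and Quillen \cite{Q68} is the following criterion.

\begin{theorem*}
A noetherian local ring $A$ with residue field $k$ is regular exactly when $H_2(A,k,k)$ vanishes.
\end{theorem*}

Kato \cite{Ka} extended regularity to logarithmic geometry. Consider a noetherian local prelog ring $(A,M)$, let $\mm_M$ be the set of non-units of $M$, and let $I$ be the ideal that it generates in $A$. As in \cite[Definition 6.2]{CM}, which is modelled on \cite[Theorem 6.1]{Ka}, we call $(A,M)$ log regular if $A/I$ is regular and $\Tor_1^{\Z[M]}(A,\Z[M/\mm_M])=0$. Conde-Lago and Majadas \cite{CM} showed that this property is detected by Gabber's logarithmic cotangent complex \cite[\S8]{Ol}.

\begin{theorem*}
Suppose that the group $M^\gp$ is free. Then log regularity of $(A,M)$ is equivalent to the vanishing of $H_2((A,M),(k,M/\mm_M),k)$.
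\end{theorem*}

Their full result \cite[Theorem 6.1]{CM} treats the quotient $(B,N)$ of $(A,M)$ by any proper ideal of $A$, and it allows $M$ to be non-integral and $M^\gp$ to have torsion. We prove it in that generality in Theorem~\ref{main}. We also prove the accompanying vanishing in degrees $n\geq3$ \cite[Theorem 6.9]{CM} in Theorem~\ref{local}.

The proof in \cite{CM} first establishes a long exact sequence comparing logarithmic and ordinary homology, and then chases a diagram formed by such sequences and Jacobi-Zariski sequences. It uses the non-logarithmic criterion for regular sequences, including the vanishing of $H_3$ \cite[6.25]{An74}, Andr\'e's base change sequence \cite[15.18]{An74}, Quillen's surjection from $\Tor_2$ onto $H_2$ \cite[Theorem 6.16]{Q68}, and a theorem on group completion of simplicial monoids \cite[Appendix A]{Ol}. The same authors later gave a three-term complex computing the logarithmic $H_2$ \cite{CM2}. More recently, Lodh \cite[Theorem 3.4.6, Corollary 3.4.10]{Lo} recovered the criterion for log regularity from a homological characterization of Gabber's t-flatness. His setting is that of fine log schemes, so the monoids are integral, and he builds on the theory of flatness over monoids of Gabber and Ramero \cite{GR}. (We describe his argument from the outline in his introduction, and have not compared it with ours step by step.)

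The proof below uses none of these results. It starts from the observation that $M\to N$ is bijective except over one element, which is absorbing and maps to $0$ in $B$. Hence $N$ can be resolved by adjoining only variables $y$ that vanish in $B$. For these, the relation $\dd y=y\,\dd\log y$ defining logarithmic differentials reads $\dd y=0$. The cotangent complex is then a direct sum, degree by degree, of a part that depends only on the monoids and an ordinary module of differentials. The second homology of the latter is computed by checking that two boundary maps are derivations. Beyond the definition of the cotangent complex, Theorem~\ref{main} needs only Nakayama's lemma and the textbook simplicial facts listed in Section~\ref{LR}. In particular the criterion of Andr\'e and Quillen is not assumed: it is obtained as the case $M=\{1\}$.

Section~\ref{LR} contains the definitions, and Section~\ref{CC} the resolution and the splitting. Section~\ref{KH} involves no monoids and adapts classical ideas. The method of killing cycles is that of Tate \cite{Ta} and, in simplicial form, Andr\'e \cite{An74} (see also \cite[\S4]{Iy}). For ordinary rings, the link between $H_2$ and the first Koszul homology goes back to \cite{LS} and \cite[15.12]{An74}. The results on regularity are deduced in Section~\ref{R}.

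\section{Logarithmic rings and resolutions}\label{LR}

Rings and monoids are commutative, and monoids are written multiplicatively.

\begin{definition}\label{quot}
A \emph{prelog ring} $(A,M)$ is a ring $A$ with a monoid homomorphism $\alpha\colon M\to(A,\cdot)$. It is \emph{noetherian local} if $(A,\mm,k)$ is a noetherian local ring, $M$ is finitely generated, and $\alpha^{-1}(\mm)$ is the set $\mm_M=M-M^*$ of non-units.

Given a prelog ring $(A,M)$ and a proper ideal $J$ of $A$, we put
\[ B=A/J,\qquad P=\alpha^{-1}(J),\qquad I=\alpha(P)A,\qquad N=M/P,\qquad K=\ker(M^\gp\to N^\gp). \]
Here $N=M$ if $P$ is empty. Otherwise $N$ is obtained by collapsing $P$ to one element $\infty$. This element is absorbing, so $N^\gp$ is trivial and $K=M^\gp$. The pair $(B,N)$ is a prelog ring, and $\infty$ maps to $0\in B$.
\end{definition}

We regard a simplicial module $V$ as a complex with differential $\partial=\sum(-1)^id_i$, and write $H_n(V)$ for its homology. We use the following standard facts \cite{May,Q67}.
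\begin{itemize}
\item (Normalization.) $V$ is the direct sum of the subcomplex $\bigcap_{i>0}\ker d_i$ and the acyclic subcomplex generated by the degenerate elements. In particular each homology class is represented by an element all of whose faces are zero.
\item (Eilenberg-Zilber.) The complex of a degreewise tensor product is naturally homotopy equivalent to the tensor product of the complexes.
\item A trivial fibration of simplicial sets, that is, a map with the right lifting property for all $\partial\Delta^n\subset\Delta^n$, is a homotopy equivalence. A surjective quasi-isomorphism of simplicial modules is a trivial fibration.
\end{itemize}

\begin{definition}
Let $Q$ be a simplicial monoid or ring and $n\geq1$. An \emph{$n$-shell} in $Q$ is a map $\partial\Delta^n\to Q$. Equivalently, it is a tuple $(q_0,\dots,q_n)$ in $Q_{n-1}$ with $d_iq_j=d_{j-1}q_i$ for $i<j$ (no condition if $n=1$). To \emph{adjoin a variable} $x$ of degree $n$ with faces $(q_0,\dots,q_n)$ is to form the pushout $Q\langle x\rangle$ along the map of free objects induced by $\partial\Delta^n\subset\Delta^n$. This adds $x$ and its degeneracies as free generators and changes nothing in degrees $<n$.
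\end{definition}

\begin{definition}\label{cot}
A \emph{resolution} of a homomorphism $(A,M)\to(B,N)$ is a factorization through a simplicial prelog ring $(F,R)$ such that
\[ R_n=M\oplus\N^{(Y_n)}\longrightarrow F_n=A[X_n,Y_n] \]
is the evident map, the degeneracies preserve the sets of variables $X$ and $Y$, and $F\to B$ and $R\to N$ are trivial fibrations.

Put $G=R^\gp/M^\gp$, so that $G_n$ is the free abelian group on the classes $[y]$, $y\in Y_n$. For a $B$-module $W$, the \emph{cotangent complex} $\LL_{(B,N)|(A,M)}\otimes_BW$ is the quotient of
\[ (\Omega_{F|A}\otimes_FW)\oplus(G\otimes_\Z W) \]
by the relations
\begin{equation}\label{rel}
\dd y\otimes w=[y]\otimes yw\qquad(y\in Y_n,\ w\in W).
\end{equation}
Its homology is denoted $H_n((A,M),(B,N),W)$. The first summand computes the Andr\'e-Quillen homology $H_n(A,B,W)$, so the quotient map induces
\[ \varphi_W\colon H_2(A,B,W)\oplus H_2(G\otimes_\Z W)\longrightarrow H_2((A,M),(B,N),W). \]
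Any two resolutions are homotopy equivalent under $(A,M)$ and over $(B,N)$ (\cite[II.4]{Q67}, \cite{SSV}), so these modules and this map do not depend on the choice.
\end{definition}

This is the definition used in \cite[\S4]{CM}, written out on generators. Up to signs, $\varphi_W$ is the map that occurs in \cite[Theorems 4.3 and 6.1]{CM}.

\section{The cotangent complex of a quotient}\label{CC}

In this section $(A,M)$ is any prelog ring and $J$ is a proper ideal of $A$. We keep the notation of Definition~\ref{quot}.

\begin{lemma}\label{monoid}
There is a trivial fibration $R\to N$, where $R$ is obtained from $M$ by adjoining variables of positive degree, all lying over $\infty$. For $G=R^\gp/M^\gp$ and any abelian group $W$ we have
\[ H_n(G\otimes_\Z W)=\Tor_{n-1}^\Z(K,W). \]
\end{lemma}

\begin{proof}
If $P$ is empty, take $R=M$. Otherwise start with $M$ and, successively for $n=1,2,\dots$, adjoin one variable for each $n$-shell lying over $\infty$. Send all these variables to $\infty$. In the resulting $R$, the fibre over $\infty$ contains $P$, and each shell in this fibre has a filler. Since $\infty$ is absorbing, every element involving a variable lies over $\infty$, so the other fibres are still single points. Hence $R\to N$ is a trivial fibration.

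We claim that $R^\gp$ is acyclic. Let $a,b\in R_n$ be such that all faces of $a/b\in R_n^\gp$ are trivial (no condition if $n=0$). Since $R_{n-1}$ is the sum of $M$ and a free monoid, there is $m\in M$ with $m\,d_ia=m\,d_ib$ for all $i$, and we may take $m\in P$. After multiplying $a$ and $b$ by $m$, they lie over $\infty$ and have the same faces. In the tuple of faces of $s_0b$, replace the entry $d_0s_0b=b$ by $a$. The result is a shell over $\infty$, so it has a filler $c$. Then $c/s_0b$ has faces $(a/b,1,\dots,1)$, which proves the claim.

It follows that the homology of $G$ is $M^\gp=K$, placed in degree $1$. As $G_0=0$, the complex $G$ is a free resolution of $K$ shifted by one.
\end{proof}

Fix such an $R$ and put
\[ D=A\otimes_{\Z[M]}\Z[R]. \]
This is a simplicial $A$-algebra mapping to $B$, with $D_0=A$ and $D_n=A[Y_n]$. Since $R\to N$ is a homotopy equivalence, $\Z[R]$ is a free resolution of the $\Z[M]$-module $\Z[N]$. Thus
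\begin{equation}\label{HD}
H_n(D)=\Tor_n^{\Z[M]}(A,\Z[N]).
\end{equation}

\begin{proposition}[Splitting]\label{split}
Let $F$ be obtained from $D$ by adjoining variables, and let $F\to B$ be a quasi-isomorphism of simplicial $D$-algebras. For every $B$-module $W$ and every $n$,
\[ H_n((A,M),(B,N),W)=H_n(\Omega_{F|D}\otimes_FW)\oplus\Tor^\Z_{n-1}(K,W). \]
Moreover, $\varphi_W$ is the direct sum of a map $H_2(A,B,W)\to H_2(\Omega_{F|D}\otimes_FW)$ and the identity of $\Tor_1^\Z(K,W)$.
\end{proposition}

\begin{proof}
The pair $(F,R)$ is a resolution of $(A,M)\to(B,N)$. Each $y\in Y_n$ lies over $\infty$, so it maps to $0$ in $B$, and the relations \eqref{rel} become $\dd y\otimes w=0$. The quotient of $\Omega_{F|A}\otimes_FW$ by these relations is $\Omega_{F|D}\otimes_FW$. Therefore
\[ \LL_{(B,N)|(A,M)}\otimes_BW=(\Omega_{F|D}\otimes_FW)\oplus(G\otimes_\Z W) \]
as simplicial modules, and the quotient map respects the two summands. Now take homology and apply Lemma~\ref{monoid}.
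\end{proof}

\section{Koszul homology and derivations}\label{KH}

Let $(A,\mm,k)$ be a noetherian local ring, let $I\subset J$ be proper ideals, and put $B=A/J$. Let $D$ be any simplicial $A$-algebra such that $D_0=A$, $H_0(D)=A/I$, and $H_1(D)$ is a finitely generated $A$-module.

Choose $a_1,\dots,a_r\in J$ lifting a minimal system of generators of $J/I$. If $J/I$ is generated by a regular sequence of $A/I$ (possibly empty), we choose lifts of such a sequence. This is allowed because regular sequences are minimal systems of generators. Put
\[ E=D\langle x_1,\dots,x_r\rangle, \]
where $x_i$ has degree $1$ and faces $(a_i,0)$. The next lemma is the usual argument with the Koszul complex (compare \cite[Theorem 16.5]{Mat}).

\begin{lemma}\label{koszul}
We have $H_0(E)=B$, and $H_1(E)$ is finitely generated over $A$. Moreover, $H_1(E)=0$ if and only if $H_1(D)=0$ and $J/I$ is generated by a regular sequence.
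\end{lemma}

\begin{proof}
Let $E^i=D\langle x_1,\dots,x_i\rangle$. Then $E^i=E^{i-1}\otimes_{\Z[t]}\Z[t]\langle x\rangle$, where $t\mapsto a_i$ and $x$ has faces $(t,0)$. The simplicial ring $\Z[t]\langle x\rangle$, which is $\Z[t]^{\otimes(n+1)}$ in degree $n$, is the bar resolution of the $\Z[t]$-module $\Z[t]/(t)$. As a complex it is therefore homotopy equivalent to $\Z[t]\xrightarrow{t}\Z[t]$. By Eilenberg-Zilber,
\begin{equation}\label{cone}
E^i\simeq\operatorname{Cone}\big(a_i\colon E^{i-1}\to E^{i-1}\big)
\end{equation}
as complexes of $A$-modules. Hence $H_0(E^i)=A/(I,a_1,\dots,a_i)$, and there is an exact sequence
\[ 0\longrightarrow H_1(E^{i-1})/a_iH_1(E^{i-1})\longrightarrow H_1(E^i)\longrightarrow\{b\in H_0(E^{i-1})\mid a_ib=0\}\longrightarrow0. \]
By induction each $H_1(E^i)$ is finitely generated. By Nakayama's lemma it vanishes if and only if $H_1(E^{i-1})=0$ and $a_i$ is a non-zero-divisor on $H_0(E^{i-1})$. So $H_1(E)=0$ if and only if $H_1(D)=0$ and $a_1,\dots,a_r$ is regular on $A/I$. By the choice of the $a_i$, this is the assertion.
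\end{proof}

Let $h=\dim_k(H_1(E)\otimes_Ak)$. Choose $h$ generators of $H_1(E)$, represented by elements $z_j\in E_1$ with zero faces, and adjoin $h$ variables of degree $2$ with faces $(z_j,0,0)$. This kills $H_1$. Kill $H_2,H_3,\dots$ in the same way, using any number of variables of degrees $3,4,\dots$. We obtain a simplicial ring $F\supset E$ with $F_0=A$ and $F_1=E_1$, such that $F\to H_0(F)=B$ is a quasi-isomorphism.

\begin{proposition}\label{H2}
For every $B$-module $W$, the module $H_2(\Omega_{F|D}\otimes_FW)$ is a subquotient of $W^h$. For $W=k$ it has dimension exactly $h$.
\end{proposition}

\begin{proof}
Modulo degenerate elements, the degree $n$ term of $\Omega_{F|D}\otimes_FW$ has one copy of $W$ for each variable of degree $n$ adjoined to $D$. This gives the first assertion.

Put $C=\Omega_{F|D}\otimes_Fk$. For the second assertion it suffices to construct a surjection $H_2(C)\to H_1(E)\otimes_Ak$. Write $\bar f$ for the image in $k$ of $f\in F_n$. The space $C_n$ is spanned by the elements $\dd f$, and $\partial(\dd f)=\dd(\partial f)$.

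\emph{Degree one.} Define
\[ \delta_1\colon F_1\longrightarrow J/(I+\mm J),\qquad f\longmapsto[\partial f]. \]
It vanishes on $D_1$ because $\partial D_1=I$. It is a derivation because $\partial(fg)=(d_0f)\,\partial g+(d_1g)\,\partial f$. The induced linear map on $C_1$ sends the basis $\dd x_i$ to the basis $[a_i]$, so it is injective. Since $\delta_1\partial=0$, the differential $C_2\to C_1$ is zero. Thus $H_2(C)=C_2/\partial C_3$.

\emph{Degree two.} For $f\in F_2$, the element $\partial f\in F_1=E_1$ is a cycle of $E$. Define
\[ \delta_2\colon F_2\longrightarrow H_1(E)\otimes_Ak,\qquad f\longmapsto[\partial f]\otimes1. \]
This map is additive and vanishes on $E_2\supset D_2$ and on $\partial F_3$. It is surjective because $H_1(F)=0$. It will induce the required surjection on $C_2/\partial C_3$ once we know that
\begin{equation}\label{leibniz}
\delta_2(fg)=\bar f\,\delta_2(g)+\bar g\,\delta_2(f)\qquad(f,g\in F_2).
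\end{equation}

Let $\qq=\ker d_1\cap\ker d_2\subset F_2$. The degenerate elements of $F_2$ lie in $E_2$, so $F_2=E_2+\qq$ by normalization. Both sides of \eqref{leibniz} are symmetric and biadditive, and they vanish when $f,g\in E_2$. So we may assume $f\in\qq$. Put $z=d_0f$ and $u=d_0g$. Then
\[ \bar f=0,\qquad \partial f=z,\qquad \partial(fg)=zu,\qquad d_1z=d_0d_2f=0. \]
The element $s_0z\cdot s_1u$ lies in $E_2$, and the simplicial identities give
\[ \partial(s_0z\cdot s_1u)=z\cdot s_0d_0u-zu+s_0d_1z\cdot u=z\cdot s_0d_0u-zu. \]
Hence $[zu]=(d_0u)[z]$ in the $A$-module $H_1(E)$. The residue class of $d_0u\in A$ is $\bar g$, so $\delta_2(fg)=\bar g\,\delta_2(f)$. This proves \eqref{leibniz}.
\end{proof}

\section{Regularity}\label{R}

\begin{theorem}[{\cite[Theorem 6.1]{CM}}]\label{main}
Let $J$ be a proper ideal in a noetherian local prelog ring $((A,\mm,k),M)$, and let $B$, $N$, $I$, $K$ be as in Definition~\ref{quot}. For a $B$-module $W$ consider
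\[ \varphi_W\colon H_2(A,B,W)\oplus\Tor_1^\Z(K,W)\longrightarrow H_2((A,M),(B,N),W). \]
Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] For every $W$, the map $\varphi_W$ kills the first summand and restricts to an isomorphism on the second.
\item[(i$'$)] The same holds for $W=k$.
\item[(ii)] The ideal $J/I$ of $A/I$ is generated by a regular sequence, and $\Tor_1^{\Z[M]}(A,\Z[N])=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pp$ be the ideal of $\Z[M]$ spanned by $P$. We first note that
\begin{equation}\label{pointed}
\Tor_n^{\Z[M]}(A,\Z[N])=\Tor_n^{\Z[M]}(A,\Z[M]/\pp)\qquad(n\geq0).
\end{equation}
This is clear if $P$ is empty. Otherwise take $p\in P$. The kernel $\Z\infty$ of the surjection $\Z[N]\to\Z[M]/\pp$ is annihilated by $1-p$, which acts invertibly on $A$. So $\Tor_*^{\Z[M]}(A,\Z\infty)=0$, and \eqref{pointed} follows.

Let $D$ be as in Section~\ref{CC}. By \eqref{HD} and \eqref{pointed} we have $H_0(D)=A/I$. The $A$-module $H_1(D)=\Tor_1^{\Z[M]}(A,\Z[N])$ is finitely generated, since $\Z[N]$ is a quotient of the noetherian ring $\Z[M]$. Thus Section~\ref{KH} applies to $D$ and provides $E$, $F$ and $h$.

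By Proposition~\ref{split}, the map $\varphi_W$ kills the first summand and is an isomorphism on the second if and only if $H_2(\Omega_{F|D}\otimes_FW)=0$. By Proposition~\ref{H2}, each of (i) and (i$'$) is therefore equivalent to $h=0$. By Nakayama's lemma this means $H_1(E)=0$, which is (ii) by Lemma~\ref{koszul}.
\end{proof}

\begin{definition}[{\cite[Definition 6.2]{CM}}]
The ideal $J$ is \emph{log regular} if it satisfies condition (ii). For $J=\mm$ this is the log regularity of $(A,M)$ as recalled in the introduction.
\end{definition}

\begin{corollary}\label{free}
In the situation of Theorem~\ref{main},
\[ \dim_kH_2((A,M),(B,N),k)\geq\dim_k\Tor_1^\Z(K,k), \]
with equality exactly when $J$ is log regular. In particular, if $M^\gp$ is free, log regularity of $J$ is equivalent to $H_2((A,M),(B,N),k)=0$.
\end{corollary}

\begin{proof}
The group $K$ is finitely generated, and the two dimensions differ by $h$ by Propositions~\ref{split} and~\ref{H2}. If $M^\gp$ is free, so is $K$, and the right-hand side is zero.
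\end{proof}

The case $J=\mm$ is the second theorem of the introduction. It remains to treat degrees $n\geq3$, for which we need one lemma. It is known (\cite[Corollary 6.8]{CM}; see also \cite[Theorem 6.1]{Ka} and \cite[6.1.40, 6.4.31]{GR}). We include a proof modelled on that of the local flatness criterion \cite[Theorem 22.3]{Mat}.

\begin{lemma}\label{higher}
Let $((A,\mm,k),M)$ be a noetherian local prelog ring in which $M^*$ acts freely on $M$, as it does when $M$ is integral. Put $\Lambda=\Z[M]$, let $\pp$ be the ideal spanned by $\mm_M$, and let $S=\Lambda/\pp=\Z[M^*]$. If $\Tor_1^\Lambda(A,S)=0$, then $\Tor_n^\Lambda(A,S)=0$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Call a finitely generated $\Lambda$-module $T$ \emph{good} if it has a filtration $T=T^0\supset T^1\supset\cdots$ such that $\pp T^i\subset T^{i+1}$, with equality for large $i$, and every $T^i/T^{i+1}$ is projective over $S$. The module $S$ is good. So is $\Lambda$, since $\pp^i/\pp^{i+1}$ has the $\Z$-basis $\mm_M^i-\mm_M^{i+1}$, on which $M^*$ acts freely.

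Let $T$ be good. Choose finitely many $t_j\in T^{e_j}$ such that $T^i=\sum_j\pp^{i-e_j}t_j$ for all $i$, where $\pp^n=\Lambda$ for $n\leq0$. They define an exact sequence
\[ 0\longrightarrow U\longrightarrow L\longrightarrow T\longrightarrow0,\qquad L=\textstyle\bigoplus_j\Lambda. \]
Put $L^i=\bigoplus_j\pp^{i-e_j}$ and $U^i=U\cap L^i$. Each $L^i\to T^i$ is onto. Hence $U^i/U^{i+1}$ is the kernel of a surjection between projective $S$-modules, and is projective. By the Artin-Rees lemma there is $c$ with $U^i=\pp^{i-c}U^c$ for $i\geq c$. So $U$ is good.

The module $T/T^i$ is a finite extension of projective $S$-modules, so $\Tor_1^\Lambda(A,T/T^i)=0$. Therefore $A\otimes_\Lambda U/U^i\to A\otimes_\Lambda L/L^i$ is injective. For all $i\geq c$ we deduce
\[ \Tor_1^\Lambda(A,T)=\ker(A\otimes_\Lambda U\to A\otimes_\Lambda L)\subset\operatorname{Im}(A\otimes_\Lambda U^i\to A\otimes_\Lambda U)\subset\mm^{i-c}(A\otimes_\Lambda U). \]
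By Krull's intersection theorem, $\Tor_1^\Lambda(A,T)=0$ for every good $T$. Since $\Tor_{n+1}^\Lambda(A,T)=\Tor_n^\Lambda(A,U)$ for $n\geq1$ and $U$ is good, induction on $n$ finishes the proof.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.9]{CM}}]\label{local}
A noetherian local prelog ring $((A,\mm,k),M)$ is log regular if and only if
\[ H_2(A,k,k)\oplus\Tor_1^\Z\big(\ker(M^\gp\to(M/\mm_M)^\gp),k\big)\longrightarrow H_2((A,M),(k,M/\mm_M),k) \]
kills the first summand and restricts to an isomorphism on the second. If this holds and $M$ is integral, then $H_n((A,M),(k,M/\mm_M),k)=0$ for all $n\geq3$.
\end{theorem}

\begin{proof}
The equivalence is Theorem~\ref{main} for $J=\mm$. Suppose that $(A,M)$ is log regular and $M$ is integral. By \eqref{HD}, \eqref{pointed} and Lemma~\ref{higher}, we have $H_n(D)=0$ for $n>0$. The sequence $a_1,\dots,a_r$ is regular on $H_0(D)=A/I$, so \eqref{cone} shows that $E\to k$ is a quasi-isomorphism. We may therefore take $F=E$ in Proposition~\ref{split}. For $n\geq3$ both summands vanish: the first because the variables of $E$ over $D$ all have degree $1$, and the second because $\Tor^\Z_{n-1}=0$.
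\end{proof}

\end{document}
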